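\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{question}[lemma]{Question}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\n}{\mathfrak n}
\newcommand{\ii}{\mathfrak i}
\newcommand{\ad}{\operatorname{ad}}

\title[Rough similarity on solvable Lie groups]{Rough similarity and its failure on solvable Lie groups with one-dimensional abelianization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Le Donne, Pallier and Xie proved that the left-invariant Riemannian metrics on a Heintze or Sol-type group are roughly similar. They asked whether this holds for all geometric actions of all completely solvable Lie groups with one-dimensional abelianization. We extend their theorem to all geometric actions of a larger class of groups, and we answer their question negatively. One obstruction is a zero eigenvalue, and it is the only one if the nilradical has step two. In higher step there is another: geodesics may be forced to turn an unbounded number of times. For all the groups in the question, we show that any two geometric distances are proportional up to an error $d^{o(1)}$.
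\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}
We study the groups $G=N\rtimes_D\R$, where $N$ is a simply connected nilpotent Lie group and $D$ is a derivation of its Lie algebra. Write $\n=\n^+\oplus\n^0\oplus\n^-$ according to the sign of the real parts of the eigenvalues of $D$. We say that
\begin{itemize}
\item $G$ is \emph{admissible} if $\n^0\subset[\n,\n]$, that is, if $\n^+$ and $\n^-$ generate $\n$;
\item $D$ is \emph{hyperbolic} if $\n^0=0$.
\end{itemize}
Every connected completely solvable Lie group with $H^1(G,\R)=\R$ is admissible. The Heintze and Sol-type groups are those for which $N\ne1$, $D$ is hyperbolic and $[\n^+,\n^-]=0$.

A \emph{geometric distance} on $G$ is a pseudodistance $d(g,g')=d_X(go,g'o)$ given by a continuous, proper, cocompact isometric action on a proper geodesic space $X\ni o$. Left-invariant Riemannian distances are examples. Two distances are \emph{roughly similar} if $|d'-\lambda d|$ is bounded for some $\lambda>0$.

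The main theorems of Le Donne, Pallier and Xie \cite{LPX} say that the left-invariant Riemannian distances on a Heintze or Sol-type group are roughly similar. Our first result allows all geometric distances and does not require $\n^+$ and $\n^-$ to commute. Let $\ii$ be the ideal of $\n$ generated by $[\n^+,\n^-]$.

\begin{thm}\label{A}
Let $G$ be admissible, and assume that
\begin{equation}\label{star}
[\n^+,\ii]=0\quad\text{or}\quad[\n^-,\ii]=0. \tag{$*$}
\end{equation}
Let $d,d'$ be geometric distances on $G$. If $D$ is hyperbolic, then they are roughly similar. Otherwise $|d'-\lambda d|\le C\log(2+d)$ for some $\lambda,C>0$.
\end{thm}

The logarithm is optimal for every group in the second case. Say that $d$ and $d'$ \emph{diverge logarithmically} if they agree on the factor $\R$ and $d(1,g_j)-d'(1,g_j)\ge c\log d(1,g_j)$ for some $c>0$ and some sequence $g_j\to\infty$. Such distances are not roughly similar.

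\begin{thm}\label{B}
If $D$ is not hyperbolic, then $G$ has two left-invariant Riemannian distances that diverge logarithmically.
\end{thm}

Condition \eqref{star} holds if $N$ has step at most $2$. For admissible $G$ it also holds if $\n$ has a $D$-invariant abelian ideal of codimension one, since that ideal contains $\ii$ and one of $\n^\pm$. These two cases cover $\dim N\le4$.

\begin{corollary}\label{cor}
Let $G$ be admissible and satisfy \eqref{star}; for instance, let $N$ have step at most $2$, or let $\dim G\le 5$. The geometric distances on $G$ are all roughly similar if and only if $D$ is hyperbolic.
\end{corollary}

On the Heisenberg group, $D=\operatorname{diag}(2,-1,1)$ gives a positive case not covered by \cite{LPX}, and $D=\operatorname{diag}(1,-1,0)$ gives a negative one.

It is asked in \cite[\S6.3]{LPX} whether the geometric distances are roughly similar on every completely solvable group with $H^1(G,\R)=\R$. By Theorem~\ref{B} the answer is no. Corollary~\ref{cor} suggests repairing the statement by assuming that $D$ is hyperbolic. This fails too.

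\begin{thm}\label{C}
There is a group $G=N\rtimes_D\R$, with $N$ free nilpotent and $D$ diagonal with nonzero real eigenvalues, that has two left-invariant Riemannian distances diverging logarithmically.
\end{thm}

The next theorem says what remains true for all the groups in the question.

\begin{thm}\label{D}
Let $G$ be admissible, with $N$ of step at most $s$, where $s\ge1$.
\begin{enumerate}
\item For any geometric distances $d,d'$ there are $\lambda,C>0$ such that, wherever $d\ge3$,
\[|d'-\lambda d|\le\exp\big(C(\log d)^{1-1/s}(\log\log d)^{1/s}\big).\]
In particular $|d'-\lambda d|=O(1+d^\epsilon)$ for every $\epsilon>0$.
\item If the left-invariant Riemannian distances on $G$ are all roughly similar, then so are all geometric distances.
\end{enumerate}
\end{thm}

Part (2) shows that, for these groups, the Riemannian property studied in \cite{LPX} is equivalent to the coarse property proposed in \cite[\S6.2]{LPX}. The other two questions of \cite[\S6.3]{LPX} concern locally compact groups that are not Lie groups. We answer both positively in \S\ref{sec:lc}.

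\subsection{Some context}
\subsubsection{Comparison of invariant distances}
Bounded-error comparisons go back to Burago \cite{Bu} for abelian groups and to Abels and Margulis \cite{AM} for reductive groups. Breuillard \cite{Br} showed that they can fail on nilpotent groups. The results closest to Theorem~\ref{A} are those of \cite{LPX}, Ferragut's distance formula for horospherical products \cite{Fe}, and Levitin's extension of \cite{LPX} to perpendicularly split Riemannian metrics on higher-rank Sol-type groups \cite{Le}. These works rely on a product structure in the horizontal directions. We take from them the idea of replacing a geodesic by a few vertical segments joined by short horizontal moves. Instead of projections to Gromov-hyperbolic factors we use a form of Anosov's shadowing lemma, a tool that Farb and Mosher \cite{FM} applied to abelian-by-cyclic groups.

\subsubsection{The number of turns}
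Theorems~\ref{A} and~\ref{C} depend on how often a geodesic switches between going up and going down. Stoll bounded the number of direction changes needed in shortest paths of polyhedral metrics on $2$-step nilpotent Lie groups \cite{St1}, and showed that no such bound exists in step $3$ \cite{St2}. In optimal control, switchings accumulating in geometric progression are known as Fuller's phenomenon \cite{Fu}; see \cite{LZ} for Finsler examples. Theorem~\ref{C} comes from a large-scale analogue for Riemannian geodesics.

\subsection{Organisation of the paper}
Section~\ref{sec:prelim} contains the shadowing lemma and the decomposition of geodesics into almost monotone pieces. Theorems~\ref{A}, \ref{B}, \ref{C} and \ref{D} are proved in Sections~\ref{sec:A}, \ref{sec:B}, \ref{sec:C} and \ref{sec:D}. Section~\ref{sec:C} is the most delicate, and the only earlier result it uses is Lemma~\ref{turns}. Section~\ref{sec:open} states what we have not proved.

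\section{Preliminary}\label{sec:prelim}

\subsection{Notation}
The letters $C,c$ denote positive constants that depend only on the group and the distances, and may change from line to line. We write elements of $G$ as $xa_t$, with $x\in N$ and $a_txa_{-t}=\varphi_t(x)$, where $\varphi_t=e^{tD}$. The \emph{height} is $h(xa_t)=t$. We put $|g|_d=d(1,g)$.

Let $N^+=\exp\n^+$ and $Q=\exp(\n^0\oplus\n^-)$. By induction on the step, $N=N^+Q=QN^+$, and the two factors are unique and depend polynomially on the element.

Fix a Euclidean norm on $\n$. The \emph{size of $x\in N$ at height $t$} is $\|x\|_t=\log(2+|\varphi_{-t}\log x|)$. We have
\begin{equation}\label{size}
\|x_1\cdots x_q\|_t\le C\big(\max_i\|x_i\|_t+\log q\big),\qquad \|x\|_{t'}\le\|x\|_t+C|t-t'|,
\end{equation}
the first by the Baker--Campbell--Hausdorff formula. For $t\ge0$, the components of $\xi\in\n$ satisfy
\begin{equation}\label{contr}
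|\varphi_{-t}\xi^+|+|\varphi_t\xi^-|\le Ce^{-ct}|\xi|,\qquad|\varphi_{\pm t}\xi^0|\le C(1+t)^C|\xi|.
\end{equation}
Set $\Lambda(\ell)=1$ if $D$ is hyperbolic, and $\Lambda(\ell)=\log(3+\ell)$ otherwise.

\subsection{Geometric distances}
Let $G$ be admissible and $d$ geometric. By the \v Svarc--Milnor lemma \cite[\S4.C]{CH}, $d$ is quasiisometric through the identity to any left-invariant Riemannian distance. Approximating a geodesic of $X$ by orbit points, we find for each $g\in G$ a \emph{chain} $1=g_0,\dots,g_\ell=g$, where $\ell\ge1$, such that
\[\big|d(g_i,g_j)-|i-j|\big|\le C\quad\text{for all }i,j.\]
We use only these two properties and left-invariance, so our results also apply to word metrics of compact generating sets. We always write $g_i=x_ia_{t_i}$.

The subgroup $N$ is exponentially distorted (see \cite{Os}):
\begin{equation}\label{dist}
|x|_d\le C\|x\|_0\qquad(x\in N).
\end{equation}
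Indeed, $\n^+\cup\n^-$ generates $\n$. Working down the lower central series with commutators, one writes $x$ as a product of boundedly many $\exp\xi$, with $\xi\in\n^+\cup\n^-$ and $|\xi|\le e^{C\|x\|_0}$. Each is conjugate to a bounded element by some $a_t$ with $|t|\le C\|x\|_0$.

The function $f(t)=\inf\{|g|_d:h(g)=t\}$ is even, subadditive and locally bounded. Cutting a chain near height $t$ gives $f(t+t')\ge f(t)+f(t')-C$ for $t,t'\ge0$. Hence $f(t)=\lambda|t|+O(1)$, and $\lambda>0$ by comparison with a Riemannian distance. We rescale $d$ so that $\lambda=1$, and call it \emph{normalized}. Then there is $C_0\ge1$ such that all chains satisfy
\begin{equation}\label{lip}
|t_j-t_i|\le|j-i|+C_0.
\end{equation}

\subsection{Shadowing}
Let $A\ge1$. A sequence $(x_ia_{t_i})_{0\le i\le\ell}$ is an \emph{$A$-path} if $|t_i-t_{i-1}|\le A$ and $\|x_{i-1}^{-1}x_i\|_{t_i}\le A$ for all $i$. Chains are $C$-paths. A sequence is \emph{$A$-monotone} if $t_j\ge t_i-A$ for all $i<j$, or $t_j\le t_i+A$ for all $i<j$.

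\begin{lemma}\label{shadow}
Consider an $A$-monotone $A$-path. Assume either that $\ell\le e^A$, or that $D$ is hyperbolic and each unit interval contains $t_i$ for at most $e^A$ indices $i$. Then there is $x\in N$ with $\|x^{-1}x_i\|_{t_i}\le CA$ for all $i$. In particular $x_0^{-1}x_\ell=bb'$ with $\|b\|_{t_0},\|b'\|_{t_\ell}\le CA$.
\end{lemma}

\begin{proof}
By symmetry assume $t_j\ge t_i-A$ for $i<j$. We use induction on the step, starting from $N=1$. Let $Z=\exp\mathfrak z$ be the last nontrivial term of the lower central series. The statement for $N/Z$ gives $x$ such that $x^{-1}x_i=b_i\exp\zeta_i$, with $\|b_i\|_{t_i}\le CA$ and $\zeta_i\in\mathfrak z$. By \eqref{size}, the differences $\delta_i=\zeta_i-\zeta_{i-1}$ satisfy $|\varphi_{-t_i}\delta_i|\le e^{CA}$. Put $\zeta=\zeta_0+\sum_j\delta_j^-\in\mathfrak z$. Then
\[\zeta_i-\zeta=\sum_{j\le i}(\delta_j^++\delta_j^0)-\sum_{j>i}\delta_j^-.\]
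Under either assumption, \eqref{contr} gives $|\varphi_{-t_i}(\zeta_i-\zeta)|\le e^{CA}$. Now replace $x$ by $x\exp\zeta$.
\end{proof}

\begin{lemma}\label{vertical}
Let $d$ be normalized.
\begin{enumerate}
\item If a chain $g_0,\dots,g_\ell$ is $A$-monotone between the indices $i$ and $j$, then $x_i^{-1}x_j=bb'$ with $\|b\|_{t_i},\|b'\|_{t_j}\le C(A+\Lambda(\ell))$.
\item $|a_t|_d\le|t|+C\Lambda(|t|)$ for all $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We apply Lemma~\ref{shadow}. Only its assumption in the hyperbolic case needs checking. Let $i\le k<k'\le j$ and $|t_k-t_{k'}|\le1$. All heights between these indices are within $A+1$ of $t_k$. By \eqref{size} and \eqref{dist}, $k'-k\le C(A+\log(k'-k))$, and so $k'-k\le CA$.

(2) Let $t>0$. Choose $g$ with $h(g)=t$ and $|g|_d\le t+C$, and a chain to $g$. Applying \eqref{lip} on $[0,i]$ and $[j,\ell]$ gives $t_j-t_i\ge j-i-C$ for $i<j$. So the chain is $C$-monotone, and (1) gives $g=ba_t\varphi_{-t}(b')$. We conclude by \eqref{dist}.
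\end{proof}

\subsection{Partitions}
Fix a chain from $1$ to $g$ for a normalized $d$. A \emph{partition} is a set $P=\{0=i_0<\dots<i_\nu=\ell\}$. Put $\nu(P)=\nu$ and $S(P)=\sum_j|t_{i_j}-t_{i_{j-1}}|$. By \eqref{lip},
\begin{equation}\label{lower}
S(P)\le\ell+C_0\nu(P).
\end{equation}
Suppose that $x_\ell=\prod_{i\in P}m_i$; all products are taken in increasing order. Then $g$ is the product of the elements $\varphi_{-t_i}(m_i)$ separated by the elements $a_{t_{i_j}-t_{i_{j-1}}}$. Hence, for \emph{every} normalized $d'$,
\begin{equation}\label{cost}
|g|_{d'}\le S(P)+C\Lambda(\ell)\nu(P)+C\sum_{i\in P}\|m_i\|_{t_i}.
\end{equation}
For $A\ge1$, let $P_A$ maximize $S(P)-A\nu(P)$, and write $S_A=S(P_A)$ and $\nu_A=\nu(P_A)$. Thus
\begin{equation}\label{max}
S(P)\le S_A+A(\nu(P)-\nu_A)\quad\text{for all }P.
\end{equation}

\begin{lemma}\label{part}
The following hold.
\begin{enumerate}
\item $\nu_A$ is nonincreasing in $A$, and the chain is $A$-monotone on each piece of $P_A$.
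\item Each inner point of $P_A$ is at least $A/2$ higher than both its neighbours in $P_A$, or at least $A/2$ lower than both.
\item $x_\ell=\prod_{i\in P_A}m_i$ with $\|m_i\|_{t_i}\le C(A+\Lambda(\ell))$.
\item $|g|_{d'}\le|g|_d+C(A+\Lambda(\ell))\nu_A$ for every normalized $d'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Adding two instances of \eqref{max} gives $(A-A')(\nu_{A'}-\nu_A)\ge0$. If a piece moved by more than $A$ against its overall direction, adding two points would increase $S$ by more than $2A$. This proves (1). Removing an inner point decreases $S$ by twice the distance from its height to the interval between the heights of its neighbours. This decrease is at least $A$, which gives (2). Part (3) follows from (1) and Lemma~\ref{vertical}. Part (4) follows from (3), \eqref{lower} and \eqref{cost}.
\end{proof}

\subsection{A family of Riemannian metrics}
The \emph{horizontal velocity} $\omega\in\n$ of a curve $x(\tau)a_{t(\tau)}$ is defined by $x^{-1}\dot x=\varphi_t\omega$. For $\kappa>0$, let $d_\kappa$ be the distance of the left-invariant metric $\dot t^2+\kappa^2|\omega|^2$. It is normalized, and $|a_t|_{d_\kappa}=|t|$. The two distances in Theorems~\ref{B} and~\ref{C} will be $d_1$ and $d_{1/2}$.

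\begin{lemma}\label{turns}
Consider a unit-speed minimizing $d_1$-geodesic from $g$ to $g'$, of length at least $1$. If $\dot t$ vanishes at $\nu\ge0$ times that are pairwise at least $1$ apart, then
\[d_1(g,g')-d_{1/2}(g,g')\ge\tfrac38\int|\omega|^2\ge c\nu.\]
\end{lemma}

\begin{proof}
The $d_{1/2}$-speed is $(1-\frac34|\omega|^2)^{1/2}\le1-\frac38|\omega|^2$. The geodesic equation expresses the derivative of $(\dot t,\omega)$ as a fixed quadratic function of $(\dot t,\omega)$, so $|\dot\omega|\le C$. Finally, $|\omega|=1$ whenever $\dot t=0$.
\end{proof}

\section{Geometric distances on groups satisfying \eqref{star}}\label{sec:A}

\subsection{Proof of Theorem~\ref{A}}
The key point is that boundedly many horizontal moves suffice.

\begin{lemma}\label{cara}
Let $G$ be admissible and satisfy \eqref{star}. There is an integer $q$ with the following property. If $\|m_i\|_{u_i}\le r$ and $|u_i|\le T$ for $0\le i\le\nu$, then there are indices $i_1\le\dots\le i_q$ and elements $m'_j\in N$ with
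\[m_0\cdots m_\nu=m'_1\cdots m'_q,\qquad\|m'_j\|_{u_{i_j}}\le C\big(r+\log(1+\nu)+\Lambda(T)\big).\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{A} assuming Lemma~\ref{cara}]
Normalize $d$ and $d'$. Take a $d$-chain to $g$, and put $\Lambda=\Lambda(\ell)$ and $A=C_0+1$. Apply Lemma~\ref{cara} to the product in Lemma~\ref{part}(3). We get a partition $P$ with $\nu(P)\le q+1$, and a factorization of $x_\ell$ over $P$ with sizes at most $C(\Lambda+\log(1+\nu_A))$. By \eqref{max} and \eqref{lower}, $S(P)\le\ell-\nu_A+A(q+1)$. Hence \eqref{cost} gives
\[|g|_{d'}\le\ell-\nu_A+C\log(1+\nu_A)+C\Lambda\le|g|_d+C\Lambda.\]
Exchanging $d$ and $d'$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{cara}]
By symmetry assume $[\n^+,\ii]=0$. The centralizer of $\ii$ is an ideal containing $\n^+$, so it contains $\ii$. Thus $\ii$ is central in $\n^++\ii$. The algebra $\n/\ii$ is generated by the commuting images of $\n^+$ and $\n^-$, so $\n^0\subset\ii$. Therefore $[\n^0\oplus\n^-,\n^+]\subset\ii$. By the Jacobi identity, $Q$ commutes with $[N^+,N^+]$.

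Write $m_i=\exp(\xi_i)y_i$ with $\xi_i\in\n^+$ and $y_i\in Q$. Both factors have size at most $Cr$ at height $u_i$. Put $\zeta_i=\operatorname{Ad}_{y_0\cdots y_{i-1}}\xi_i-\xi_i\in\ii$. For all real $c_i$,
\begin{equation}\label{affine}
\prod_i\big(\exp(c_i\xi_i)\,y_i\big)=\Big(\prod_i\exp(c_i\xi_i)\Big)\exp\Big(\sum_ic_i\zeta_i\Big)\,y_0\cdots y_\nu.
\end{equation}
Apply Carath\'eodory's theorem to the barycentre of the points $(\xi_i,\zeta_i)\in\n\oplus\n$. It gives $c_i\in[0,\nu+1]$, at most $2\dim\n+1$ of them nonzero, with $\sum c_i(\xi_i,\zeta_i)=\sum(\xi_i,\zeta_i)$. Choose $k$ with $u_k$ maximal, and define $x\in N^+$ by
\[\prod_{i<k}\exp(c_i\xi_i)\cdot x\cdot\prod_{i\ge k}\exp(c_i\xi_i)=\prod_i\exp\xi_i.\]
Then $x\in[N^+,N^+]$, so $x$ commutes with $Q$ and $\exp\ii$. Inserting $x$ before the $k$-th factor on the left of \eqref{affine} therefore gives $m_0\cdots m_\nu$.

By \eqref{size} and \eqref{contr}, $x$ has the required size at height $u_k$, and so does $\exp(c_i\xi_i)$ at height $u_i$. After the trivial factors are deleted, the $y_i$ form boundedly many blocks. The product of a block has the required size at the lowest height of that block, again by \eqref{size} and \eqref{contr}.
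\end{proof}

\subsection{Locally compact groups}\label{sec:lc}

\begin{corollary}
For $j=1,2$, let $N_j$ be a locally compact group with a continuous proper length function $\mu_j$ and an automorphism $\psi_j$. Assume that $\mu_1\circ\psi_1^{-1}\le\vartheta\mu_1$ and $\mu_2\circ\psi_2\le\vartheta\mu_2$ for some $\vartheta\in(0,1)$. Then all geometric distances on $(N_1\times N_2)\rtimes_{(\psi_1,\psi_2)}\Z$ are roughly similar.
\end{corollary}

\begin{proof}
We repeat the proof of Theorem~\ref{A} with integer heights, $\Lambda=1$ and $\|(x,x')\|_0=\log(2+\mu_1(x)+\mu_2(x'))$. Estimate \eqref{dist} and the first inequality of \eqref{size} are immediate. Since $A$ is a constant, the second inequality is needed only for bounded sizes and bounded $|t-t'|$, where compactness replaces it.

In Lemma~\ref{vertical}(1), each height still occurs boundedly often. On an ascending piece, the $N_1$-component of $\varphi_{-t_j}(x_i^{-1}x_j)$ thus has length at most $C\sum_k\vartheta^{t_j-t_k}\le C$. Likewise the $N_2$-component is bounded at height $t_i$. This replaces Lemma~\ref{shadow}. Lemma~\ref{cara} holds with $q=2$: collect the $N_1$-components at the largest height and the $N_2$-components at the smallest.
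\end{proof}

This covers the group $(\Z/m\Z)((t))^2\rtimes\Z$, in which the lamplighter group is a lattice, and the groups $(N\times\mathbb Q_m)\rtimes\Z$ of \cite[\S6.3]{LPX}. One uses the $t$-adic norm, the $m$-adic norm, and a left-invariant Riemannian distance on $N$ adapted to the contraction.

\section{Riemannian metrics when $D$ is not hyperbolic}\label{sec:B}

In this section we find geodesics that drift slowly along $\n^0$.

\begin{proof}[Proof of Theorem~\ref{B}]
Since $\n^0/[\n^0,\n^0]\neq0$, there is a nonzero $\R$-linear map $\chi\colon\n\to\mathbb C$ that vanishes on $\n^\pm$ and $[\n^0,\n^0]$ and satisfies $\chi\circ\varphi_t=e^{i\vartheta t}\chi$ for some real $\vartheta$. If $\vartheta\ne0$ then $\chi$ is onto; if $\vartheta=0$ we take it real. It restricts to a Lie algebra character of $\n^0\oplus\n^-$. Define $F(yp)=\chi(\log y)$ for $y\in Q$ and $p\in N^+$.

Along a curve $xa_t$ starting at $1$, write $x=yp$ with $p=\varphi_t(\exp\xi)$. Then $y^{-1}\dot y+\dot pp^{-1}=\varphi_t(e^{\ad\xi}\omega)$. Taking components, we obtain
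\begin{equation}\label{ode}
\frac{d}{d\tau}F(x)=e^{i\vartheta t}\chi(e^{\ad\xi}\omega),\qquad
\xi(\tau)=\int_0^\tau\varphi_{t(\sigma)-t(\tau)}\,\Pi(\xi(\sigma))\,\omega(\sigma)\,d\sigma,
\end{equation}
where $\Pi(\xi)\omega=\frac{\ad\xi}{e^{\ad\xi}-1}(e^{\ad\xi}\omega)^+\in\n^+$. This expression is linear in $\omega$ and polynomial in $\xi$. If $(\n_j)$ is the lower central series, its class modulo $\n_{j+1}$ depends only on $\omega$ and on $\xi$ modulo $\n_j$.

Let $K\ge1$. Consider a curve with $t=\tau\in[0,T]$ and $\omega\in\n^0$, such that $\chi(\omega)=KT^{-1/2}e^{-i\vartheta\tau}$ and $|\omega|\le CKT^{-1/2}$. Along it $\xi=0$. It ends at a point $g_T$ of height $T$ where $F=K\sqrt T$, and its $d_1$-length is at most $T+E$, with $E=CK^2\ge1$.

Now take a unit-speed minimizing $d_1$-geodesic from $1$ to $g_T$. It satisfies $\int(1-\dot t)\le E$. Hence $\|\omega\|_{L^2}^2\le2E$, and $t(\tau)-t(\sigma)\ge\tau-\sigma-E$ for $\sigma\le\tau$. So the operator $\varphi_{t(\sigma)-t(\tau)}$ has norm at most $e^{CE-c(\tau-\sigma)}$ on $\n^+$. By induction along the lower central series, \eqref{ode} gives $\sup|\xi|\le e^{CE}$. Then $|\Pi(\xi)\omega|\le e^{CE}|\omega|$, and Young's inequality gives $\|\xi\|_{L^2}\le e^{CE}$. The first equation of \eqref{ode} now yields
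\[K\sqrt T\le C\int|\omega|+e^{CE}\int|\xi||\omega|\le C\sqrt{T+E}\,\|\omega\|_{L^2}+e^{CE}.\]
Take $K^2=c\log T$, with $c$ so small that the last term is at most $T^{1/4}$. For large $T$ we get $\|\omega\|_{L^2}^2\ge c'\log T$, and Lemma~\ref{turns} finishes the proof.
\end{proof}

\section{A counterexample with $D$ hyperbolic}\label{sec:C}

We construct points at distance $e^{O(m)}$ such that every minimizing geodesic between them turns at least $m/3$ times. The letters introduced in this section are local to it.

\subsection{The group}
Set
\[w=\sqrt5,\qquad k=100,\qquad M=2500,\qquad W=w(kM-4),\qquad\beta=k-1/w.\]
Let $n$ be a large integer, to be fixed later, and put $\rho=2^n$ and $\beta_*=\beta\rho/(\rho-1)$. On the space of \emph{states} $(y,u,v,p,q,\theta,s_0,\dots,s_n,z)\in\R^{n+8}$, consider the polynomial
\[\Psi=\sum_{j=1}^n(s_{j-1}-s_j^2)^2+(us_n^{2k-1}-1)^2+(vs_n^{k-1}-1)^2+(\theta s_n^4-1)^2.\]
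Its degree $4k$ does not depend on $n$. Consider also the following vector fields, where $1\le j\le n$:
\[
\begin{array}{ll@{\qquad\quad}ll}
X_1=\partial_y&\text{of weight }-1,&X_2=y^2\partial_u+y\partial_v&\text{of weight }w,\\
X_3=\partial_p+q\Psi\partial_z&\text{of weight }-M,&X_4=\partial_q+p\partial_\theta&\text{of weight }W,\\
X_5=\partial_{s_0}&\text{of weight }w,&X_{5+j}=p\partial_{s_j}&\text{of weight }W.
\end{array}
\]
Give degree $1$ to $y,p,q,s_0$, degree $12k+2$ to $z$, and degree $3$ to the other variables. Each field lowers degrees. So the fields generate a nilpotent Lie algebra of complete vector fields, of step at most $12k+2$.

Let $N$ be the free nilpotent Lie group of step $12k+2$ on $n+5$ generators. It acts on states on the right, with the generators acting through the $X_i$. Let $D$ be the derivation that multiplies each generator by its weight. Its eigenvalues have the form $aw-b$, with integers $a,b\ge0$ not both zero. Since $w$ is irrational, $D$ is hyperbolic. Let $G=N\rtimes_D\R$.

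Once an initial state $\sigma$ is chosen, we attach to the point $xa_t$ the state $\sigma\cdot x$. Suppose that the horizontal velocity of a curve is a combination of the generators, with coefficients $c_i$. Then its state satisfies
\begin{equation}\label{system}
\begin{gathered}
\dot y=e^{-t}c_1,\qquad\dot u=y^2e^{wt}c_2,\qquad\dot v=ye^{wt}c_2,\qquad\dot p=e^{-Mt}c_3,\qquad\dot q=e^{Wt}c_4,\\
\dot\theta=p\dot q,\qquad\dot s_0=e^{wt}c_5,\qquad\dot s_j=pe^{Wt}c_{5+j},\qquad\dot z=\Psi q\dot p.
\end{gathered}
\end{equation}
The \emph{descent} of a curve is $\int\max(-\dot t,0)$, and its \emph{ascent} is $\int\max(\dot t,0)$.

The variables have the following roles. To remove large values of $u$ and $v$, a short curve must make a descent between two prescribed heights. Removing $\theta$ forces $\int q\dot p$ to be large and positive near the bottom of this descent. Since $z$ has to end at $0$, the polynomial $\Psi$ must nearly vanish there. But $s_0$ is still small, so $u,v,\theta$ are large again, on a smaller scale, and another descent is needed.

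\subsection{A comparison curve}
Let $m$ be large, and put $L_i=\rho^{m-i}$ and $R_i=e^{L_i}$. We start at $g=a_{-kL_0}$, in the state with $(u,v,\theta)=(R_0^{2k-1},R_0^{k-1},R_0^4)$ and all other variables zero. For $i=0,\dots,m-1$ we do the following.
\begin{enumerate}
\item At the current height, use $X_1$ and $X_3$ to set
\[y=\frac{R_i^{2k-1}-R_{i+1}^{2k-1}}{R_i^{k-1}-R_{i+1}^{k-1}}\in[R_i^k/2,2R_i^k],\qquad p=R_i^{kM}.\]
\item Go up to height $-L_i/w$, where $e^{wt}=1/R_i$ and $pe^{Wt}=R_i^4$. Follow $X_2$ for the time $-(R_i^{k-1}-R_{i+1}^{k-1})/y=O(1/R_i)$. This makes $(u,v)=(R_{i+1}^{2k-1},R_{i+1}^{k-1})$. Use $X_4,\dots,X_{n+5}$ to set $\theta=R_{i+1}^4$ and $s_j=R_i^{-2^{-j}}$ for $0\le j\le n$. Now $\Psi=0$.
\item Go down to height $-kL_i$.
\end{enumerate}
Finally, set $y=p=0$ and go up to height $0$. Call the endpoint $g'$.

Each horizontal move has bounded length. The field $X_3$ is used only when $q\Psi=0$. So at $g'$ we have $y=p=z=0$, while $u,v,\theta,s_j$ are bounded independently of $m$. The descent is $\beta\sum_{i<m}L_i\le\beta_*L_0$. Therefore
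\[kL_0\le d_1(g,g')\le kL_0+2\beta_*L_0+Cm.\]

Let $\gamma$ be a minimizing $d_1$-geodesic from $g$ to $g'$. Its length is at least $kL_0$ plus twice its descent, so its descent is at most $\beta_*L_0+Cm$. Cut $\gamma$ at integer times. By Chow's theorem, each piece can be replaced by a curve of bounded length tangent to the span of the generators, followed by a vertical segment. This does not increase the descent. We obtain a solution of \eqref{system} on an interval $[0,\ell]$, with $\ell\le C\rho^m$ and $|c_i|\le1$. Its initial and final states are those of the comparison curve. From now on we work with this solution.

\subsection{Forced descents and the proof of Theorem~\ref{C}}
Put
\[H(\tau)=\max_{[0,\tau]}t,\qquad B(\tau)=\min_{[\tau,\ell]}t,\qquad\Delta(\tau)=\text{the descent on }[\tau,\ell].\]
Call a time \emph{$L$-marked} if, at that time, $t=H\le-L$ and the three numbers
\[|u|/R^{2k-1},\qquad|v|/R^{k-1},\qquad\theta/R^4,\qquad\text{where }R=e^L,\]
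lie in $[1/2,2]$. The time $0$ is $L_0$-marked.

\begin{lemma}\label{stage}
There is $\delta\in(0,1/10)$, independent of $n$, and there is $C_1=C_1(n)$, such that the following holds for large $m$. Let $\tau_0$ be $L$-marked, with
\[L\ge\rho^{m/3},\qquad z(\tau_0)\ge-m,\qquad\Delta(\tau_0)\le(\beta+\delta)L.\]
Then there is an $L'$-marked time $\tau_3>\tau_0$ with $z(\tau_3)\ge z(\tau_0)-1$. On $[\tau_0,\tau_3]$ the height falls by at least $L$ and later rises by at least $L$. The descent $J$ on this interval satisfies
\[J\ge\beta L-C_1m,\qquad\rho L'\ge L-w(J-\beta L)-C_1m.\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{C} assuming Lemma~\ref{stage}]
Fix $n$ so large that $w\beta_*\le\rho$ and $\beta_*\le\beta+\delta/2$. In the situation of the lemma, put $E=\Delta(\tau_0)-\beta_*L$ and $E'=\Delta(\tau_3)-\beta_*L'$. Since $\beta_*-\beta=\beta_*/\rho$,
\[E'\le E-(1-w\beta_*/\rho)(J-\beta L)+C_1m\le E+2C_1m.\]
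Also $J\le(\beta+\delta)L$, so $L'\ge L/\rho^2$ for large $m$.

Start from time $0$, where $E\le Cm$. After $i\le m/3$ applications of the lemma we have $L\ge\rho^{m-2i}\ge\rho^{m/3}$, $z\ge-i$, and $E\le Cm^2\le\delta L/2$. So the lemma applies again. The height therefore falls and rises at least $m/3$ times in succession, each time by more than $1$. The same holds for $\gamma$, because our curve moves monotonically between the heights of $\gamma$ at consecutive cutting times. Lemma~\ref{turns} gives
\[d_1(g,g')-d_{1/2}(g,g')\ge cm\ge c'\log d_1(g,g').\qedhere\]
\end{proof}

\subsection{Proof of Lemma~\ref{stage}}
We write $f\lesssim f'$ for $f\le e^{Cm}f'$. Here and in $O(m)$, the constant may depend on $n$. The constants in $O(\delta)$ are absolute. We choose $\delta$ small in terms of these, and then $m$ large in terms of $\delta$ and $n$. Since $m=o(L)$, any factor $e^{Cm}$ is at most $R^\delta$. This applies to $\ell$ and to the number of terms of $\Psi$.

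The variables $y,p$ vanish at time $\ell$, and $q,s_0$ vanish at time $0$. Hence
\begin{equation}\label{apriori}
|y|\lesssim e^{-B},\qquad|p|\lesssim e^{-MB},\qquad|q|\lesssim e^{WH},\qquad|s_0|\lesssim e^{wH}.
\end{equation}
Since $t(\ell)=0$, we have $B\le0$. Also $t-B\le\Delta$. It follows that
\begin{equation}\label{rates}
|\dot u|,|\dot v|,|\dot s_0|\lesssim e^{wt-2B}\le e^{w\Delta},\qquad
|\dot\theta|,|\dot s_1|,\dots,|\dot s_n|\lesssim e^{Wt-MB}\le e^{W\Delta}.
\end{equation}
Integrating backwards from time $\ell$ gives
\begin{equation}\label{back}
|u|,|v|,|\theta|,|s_0|,\dots,|s_n|\lesssim e^{W\Delta}.
\end{equation}

\subsubsection*{Step 1: there is a descent between prescribed heights}
Let $\tau_1$ maximize $wt-2B$ on $[\tau_0,\ell]$. Choose $\tau_2\ge\tau_1$ with $t(\tau_2)=B(\tau_1)$. Put $t_i=t(\tau_i)$ and $A=t_1-t_2$. Since $|u|$ goes from at least $R^{2k-1}/2$ to $O(1)$, \eqref{rates} gives
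\begin{equation}\label{amp}
wA+(w-2)t_2=wt_1-2t_2\ge(2k-1)L-O(m).
\end{equation}
As $t_2\le0$, we get $A\ge88L$. As $\Delta(\tau_0)\le100L$, the number $\varepsilon=\Delta(\tau_0)-A$ is at most $12L$. Note that
\begin{equation}\label{eps}
\varepsilon=(\text{descent on }[\tau_0,\tau_1])+(\text{ascent on }[\tau_1,\tau_2])+(\text{descent on }[\tau_2,\ell]).
\end{equation}

We claim that $y_1=y(\tau_1)$ satisfies $|y_1|>R^k/10$. Suppose not. Then $|u-y_1v|$ is at least $R^{199}/4$ at time $\tau_0$, and is $O(R^{100})$ at time $\ell$. The derivative of $u-y_1v$ is $y(y-y_1)e^{wt}c_2$. If $\tau\in[\tau_0,\tau_2]$, then by \eqref{eps} the height is at least $t(\tau)-\varepsilon$ between $\tau$ and $\tau_1$. Hence $|y-y_1|\lesssim e^{-t+\varepsilon}$ at time $\tau$, and the derivative is
\[\lesssim e^{(w-1)t-B+\varepsilon}\le e^{(w-1)\Delta+\varepsilon}\le R^{136}.\]
After $\tau_2$, it is $\lesssim R^{100}e^{w\varepsilon}\le R^{127}$ by \eqref{rates}. So $R^{199}\lesssim R^{136}$, a contradiction.

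By the claim and \eqref{apriori}, and then by \eqref{amp},
\begin{equation}\label{pin}
t_2\le-kL+O(m),\qquad A\ge\beta L-O(m).
\end{equation}
On the other hand $A\le(\beta+\delta)L$, so \eqref{amp} also bounds $t_2$ from below. We obtain
\[\varepsilon\le2\delta L,\qquad t_2=(-k+O(\delta))L,\qquad t_1=(-1/w+O(\delta))L.\]
Since $H(\tau_0)=t(\tau_0)$, \eqref{eps} gives $H(\tau_2)\le t_1+\varepsilon<-L/4$. Let $\tau_3$ be the first time after $\tau_2$ at which $t=-L/4$. Then $t(\tau_3)=H(\tau_3)$. The height falls and rises as required, and $J\ge A\ge\beta L-O(m)$.

\subsubsection*{Step 2: $\Psi(\tau_2)$ is small}
On $[\tau_0,\tau_2]$ we have $t\le t_1+\varepsilon$ and $t-B\le(\beta+\delta)L$. Therefore
\begin{align*}
wt-2B&=(w-2)t+2(t-B)\le(2k-1+O(\delta))L,\\
Wt-MB&=(W-M)t+M(t-B)\le(4+O(\delta))L.
\end{align*}
On $[\tau_2,\ell]$, the variables in \eqref{back} are at most $R^{O(\delta)}$. So on all of $[\tau_0,\ell]$ we have $|u|,|v|\le R^{2k}$ and $|\theta|,|s_j|\le R^5$. It follows that $\Psi\le R^{24k}=R^{2400}$ there.

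Let $I$ be the smallest interval containing all times of $[\tau_1,\tau_3]$ at which $t\le-99L$. It contains $\tau_2$. On $I$ we have $B\ge t_2$, and $t\le-99L+\varepsilon$ by \eqref{eps}. Since $99w-200>21$, both $wt-2B$ and $Wt-MB$ are at most $-21L$ on $I$. By \eqref{rates}, the variables of $\Psi$ vary by at most $R^{-20}$ on $I$. They are at most $R^{O(\delta)}$ at $\tau_2$, and $\Psi$ has degree $4k$. Hence
\begin{equation}\label{const}
|\Psi-\Psi(\tau_2)|\le R^{-19}\quad\text{on }I.
\end{equation}

Next we estimate $|q\dot p|\lesssim e^{WH-Mt}$ on $[\tau_0,\tau_3]$, where $t\le-L/4$. By \eqref{eps}, at each time one of the following holds.
\begin{itemize}
\item $H\le t+\varepsilon$. Then $WH-Mt\le(-(W-M)/4+O(\delta))L\le-2495L$.
\item $\tau\ge\tau_1$ and $H\le t_1+\varepsilon$. Then $WH-Mt\le(4-kM+O(\delta))L-Mt$. This is at most $(4+O(\delta))L$ on $I$, and at most $(4-M+O(\delta))L\le-2495L$ outside $I$.
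\end{itemize}
Consequently
\begin{equation}\label{clock}
\int_I|q\dot p|\le R^5,\qquad\int_{[\tau_0,\tau_3]\setminus I}(1+\Psi)|q\dot p|\le R^{-1}.
\end{equation}

Now $q\dot p$ is the derivative of $pq-\theta$. At $\tau_0$ we have $\theta\ge R^4/2$ and, since $H=t\le-L$,
\[|pq|\lesssim e^{(W-M)t+M\Delta}\le R^{M-W+kM}\le1.\]
At $\tau_3$ we again have $H=t$, so $|pq|$ and $|\theta|$ are $\lesssim e^{W\varepsilon}$. With \eqref{clock}, this gives $\int_Iq\dot p\ge R^4/3$. Using \eqref{const}, \eqref{clock} and $\Psi\ge0$, we get
\begin{equation}\label{penalty}
z(\tau_3)-z(\tau_0)\ge\tfrac13R^4\,\Psi(\tau_2)-1\ge-1.
\end{equation}
After $\tau_3$ we have $H\le t+\varepsilon$, $t\le\varepsilon$ and $\Psi\le R^{O(\delta)}$. So $WH-Mt\le2W\varepsilon$ and $|\dot z|\le R^{O(\delta)}$ there. Since $z(\ell)=0$, we get $|z(\tau_3)|\le R^{O(\delta)}$. As $z(\tau_0)\ge-m$, \eqref{penalty} now gives
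\[\Psi(\tau_2)\le R^{-2}.\]

\subsubsection*{Step 3: the time $\tau_3$ is marked}
At time $\tau_2$, each expression squared in $\Psi$ has absolute value at most $1/R$. In particular $s_n(\tau_2)\ne0$. Put $R'=e^{L'}=1/|s_n(\tau_2)|$. Then
\begin{equation}\label{new}
|u|/R'^{\,2k-1},\quad|v|/R'^{\,k-1},\quad\theta/R'^{\,4}\quad\text{are within $1/R$ of $1$ at time }\tau_2.
\end{equation}
Since $\theta(\tau_2)\le R^{O(\delta)}$, we have $L'\le L/4$, that is, $t(\tau_3)\le-L'$.

The value $H(\tau_2)$ is attained on $[\tau_0,\tau_2]$, so $H(\tau_2)\le t_2+J$. By \eqref{apriori} and \eqref{pin},
\[|s_0(\tau_2)|\le e^{-\Gamma},\qquad\text{where }\Gamma=L-w(J-\beta L)-Cm.\]
We take $C$ so large that $\Gamma\le L$. For large $m$ we also have $\Gamma\ge L/2$. From $|s_j|^2\le|s_{j-1}|+e^{-\Gamma}$ we get by induction $|s_j(\tau_2)|\le2e^{-\Gamma/2^j}$. Thus $L'\ge\Gamma/\rho-\log2$. This is the required bound on $L'$, and it shows that $R'\ge1$.

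Finally, on $[\tau_2,\tau_3]$ we have $t\le-L/4$ and $t-B\le\varepsilon$. By \eqref{rates}, the variables $u,v,\theta$ change there by at most $R^{-(w-2)/4+O(\delta)}=o(1)$. By \eqref{new}, the time $\tau_3$ is $L'$-marked. \qed

\section{Geometric distances on arbitrary admissible groups}\label{sec:D}

\subsection{The error is subpolynomial}
We bound the number of turns of a chain by showing that too many small turns could be removed at a profit. The resulting error in $N$ is repaired one layer of the lower central series at a time, on coarser and coarser partitions.

\begin{lemma}\label{repair}
Let $N$ have step at most $s$, and let $1\le A_1\le\dots\le A_s$. Consider an $A_1$-path with $\ell\le e^{A_1}$, and partitions $P^1\supset\dots\supset P^{s+1}=\{0,\ell\}$. Suppose that the path is $A_j$-monotone on each piece of $P^j$, for $j\le s$. Then $x_0^{-1}x_\ell=\prod_{i\in P^1}m_i$ with
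\[\max_i\|m_i\|_{t_i}\le CA_s,\qquad\sum_i\|m_i\|_{t_i}\le C\nu(P^1)+C\sum_{j=1}^sA_j\,\nu(P^{j+1}).\]
\end{lemma}

\begin{proof}
We use induction on $s$. Let $Z=\exp\mathfrak z$ be the $s$-th term of the lower central series. On each piece $J=[i',i'']$ of $P^s$, apply the statement in $N/Z$ to the partitions $P^j\cap J$, for $j\le s$. Lift the factors to elements $m_i^J\in N$ of comparable size. If $s=1$, simply take $m_i^J=1$. Then
\[x_{i'}^{-1}x_{i''}=\Big(\prod_{i\in P^1\cap J}m_i^J\Big)\exp\zeta_J,\qquad\zeta_J\in\mathfrak z.\]
The partial products of the $m_i^J$, placed at the heights $t_i$ for $i\in J$ and preceded by $a_{t_{i'}}$, form an $A_s$-monotone $CA_s$-path. Apply Lemma~\ref{shadow} to this path and to the original path on $J$. Since $Z$ is central, we find $\exp\zeta_J=bb'$ with $\|b\|_{t_{i'}},\|b'\|_{t_{i''}}\le CA_s$. Centrality also gives $\zeta_J=\log b+\log b'$.

Put $\zeta=\sum_J\zeta_J$; its components $\zeta^+,\zeta^0,\zeta^-$ lie in $\mathfrak z$. By \eqref{contr} and $\ell\le e^{A_1}$, the element $\exp(\zeta^++\zeta^0)$ has size at most $CA_s$ at the highest point of $P^s$. The same holds for $\exp\zeta^-$ at the lowest point. Insert these two central elements there, and multiply together the factors that share an index. Each index lies in at most two pieces $J$, so the bounds follow.
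\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}(1)]
Normalize $d$ and $d'$, and take a $d$-chain to $g$ with $\ell$ large. Put
\[\alpha=(\log\log\ell/\log\ell)^{1/s}\le1/2,\qquad A_0=K\alpha^{-1}\log\ell,\]
where $K$ is a large constant. We will prove that
\begin{equation}\label{count}
\log\nu_{A_0}\le C\alpha\log\ell.
\end{equation}
Since also $\log A_0\le C\alpha\log\ell$, Lemma~\ref{part}(4) then gives $|g|_{d'}\le|g|_d+\exp(C\alpha\log\ell)$. The theorem follows by symmetry.

We may assume $\nu_{A_0}\ge2$. Consider the numbers $A=2^jA_0$, $j\ge0$, with $\nu_A\ge2$. By Lemma~\ref{part}(2) they are at most $C\ell$. Choose one that maximizes $A^\alpha\nu_A$, and put $\nu=\nu_A$. Then
\begin{equation}\label{decay}
\nu_{A_0}\le C\ell^\alpha\nu,\qquad\nu_{kA}\le1+k^{-\alpha}\nu\quad(k=2,4,8,\dots).
\end{equation}
Let $k_1=2$, and let $k_{j+1}$ be the least power of $2$ with $k_{j+1}^\alpha\ge Kk_j/\alpha$. Apply Lemma~\ref{repair} with $A_j=k_jA$ and $P^j=P_{A_j}\cup\dots\cup P_{A_s}$. We have $\nu(P^j)\le s\nu_{A_j}$, and $S(P^1)\le S_{2A}+A_1\nu(P^2)$ by \eqref{max}. So \eqref{cost}, applied to $d$ itself, and \eqref{decay} give
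\[\ell\le S_{2A}+C\Big(\nu\log\ell+\sum_{j<s}A_j\nu_{A_{j+1}}+A_s\Big)\le S_{2A}+CA\Big(\frac{\alpha\nu}K+k_s\Big),\]
with $C$ independent of $K$. On the other hand, \eqref{lower}, \eqref{max}, \eqref{decay} and $1-2^{-\alpha}\ge\alpha/2$ give
\[\ell\ge S_A-C_0\nu\ge S_{2A}+A(\nu-\nu_{2A})-C_0\nu\ge S_{2A}+A\Big(\frac{\alpha\nu}2-1-\frac{C_0\alpha\nu}K\Big).\]
Fix $K$ large. Comparing the two estimates yields $\nu\le Ck_s/\alpha$. The definition of the $k_j$ gives $\log(k_s/\alpha)\le C\alpha^{1-s}\log(1/\alpha)\le C\alpha\log\ell$. Together with \eqref{decay}, this proves \eqref{count}.
\end{proof}

\subsection{From Riemannian metrics to geometric actions}

\begin{proof}[Proof of Theorem~\ref{D}(2)]
By assumption, any two of the $d_\kappa$ differ by a bounded amount. By Theorem~\ref{B}, $D$ is hyperbolic, so $\Lambda=1$. Let $d$ be normalized.

First take the $d_1$-chain formed by the points of a minimizing geodesic at integer times, together with its endpoint. Let $A=1$. By Lemma~\ref{part}(2), the height has a critical time between the two neighbours of each inner point of $P_A$. Using every third inner point, we deduce from Lemma~\ref{turns} that $\nu_A$ is bounded. Lemma~\ref{part}(4) gives $d\le d_1+C$.

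Next take a $d$-chain to $g$, and let $A=2(C_0+1)$. Move the height of each inner point of $P_A$ by $A/4$ towards the heights of its neighbours. By Lemma~\ref{part}(2) and \eqref{lower}, the sum of the height differences becomes
\[S_A-(C_0+1)(\nu_A-1)\le\ell-\nu_A+C_0+1.\]
The $\nu_A+1$ factors of Lemma~\ref{part}(3) still have uniformly bounded size at the new heights. For $\kappa$ small enough, independently of $g$, each of them costs at most $1$ in the distance $d_\kappa$. Hence $|g|_{d_\kappa}\le\ell+C_0+2$, and so $d_1\le d+C$.
\end{proof}

\section{Limitations and open questions}\label{sec:open}

Under \eqref{star}, Theorems~\ref{A} and~\ref{B} determine the order of the worst error. Without \eqref{star}, there is a gap between our logarithmic lower bounds and Theorem~\ref{D}(1).

\begin{question}
For each admissible group, is the error bounded by a power of $\log(2+d)$?
\end{question}

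We also have no algebraic characterization, valid in every step, of the groups whose geometric distances are all roughly similar. By Theorem~\ref{C}, hyperbolicity of $D$ is not such a characterization. We made no attempt to minimize the step of that example.

\begin{question}
What is the smallest step of $N$ for which rough similarity can fail with $D$ hyperbolic? By Corollary~\ref{cor} it is at least $3$.
\end{question}

\end{document}
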